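\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Two Short Unstable Orthogonal Geodesic Chords]{Two Short Unstable Orthogonal Geodesic Chords on a 2-Disk with Convex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Riemannian 2-disk with diameter $d$ and convex boundary of length $P$ has two distinct simple orthogonal geodesic chords, neither a local minimum of length, that are shorter than $4d+P$ and $6d+2P$ respectively. Thus one of the four alternatives in a theorem of Beach always holds. The proof needs no area estimate, and its only non-elementary ingredient is Grayson's theorem on the curve shortening flow.
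\end{abstract}

\maketitle

\section{Introduction}

This paper concerns upper bounds for the lengths of orthogonal geodesic chords on a Riemannian 2-disk $M$. Such a chord is a geodesic that runs through the interior of $M$ between two boundary points and is perpendicular to $\partial M$ at both. These curves are the free boundary counterparts of closed geodesics, and they model the brake orbits of Hamiltonian systems \cite{seifert, gluck}. We call $\partial M$ convex if its geodesic curvature is non-negative. This holds whenever nearby boundary points are joined by minimizing geodesics through the interior, which is the definition used in \cite{beach}. For disks with convex boundary, W. Bos \cite{bos} found two orthogonal geodesic chords, and the curve shortening flows of J. Hass and P. Scott \cite{hass} and of D. Ko \cite{ko} yield two simple ones.

The corresponding quantitative questions were first studied on the 2-sphere. C. Croke \cite{croke} bounded the length of a shortest closed geodesic in terms of the diameter, and Y. Liokumovich, A. Nabutovsky and R. Rotman \cite{lnr3} did the same for three simple closed geodesics. I. Beach \cite[Theorem 1]{beach} brought these methods to the disk. For a disk with diameter $d$, area $A$ and convex boundary of length $P$, she shows that at least one of four alternatives holds. The third alternative is that there are two simple orthogonal geodesic chords of positive index with lengths at most $4d+P$ and $6d+2P$. The other three involve chords of index zero, non-simple chords, the larger bounds $8d+2P$ and $14d+4P$, or the bound $2d+2P+686\sqrt A$. We give a simpler proof of her theorem by showing that the third alternative always holds.

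\begin{definition}
An orthogonal geodesic chord is unstable if it is not a local minimum of length, in the $C^1$ topology, among curves with endpoints on $\partial M$.
\end{definition}

\begin{theorem}
\label{theorem:main}
Let $M$ be a Riemannian $2$-disk with convex boundary of length $P$, and let $r=\max_{q\in M}\dist(q,\partial M)$. Then $M$ admits two distinct unstable simple orthogonal geodesic chords whose lengths are less than $4r+P$ and $6r+2P$ respectively.
\end{theorem}

\noindent
We have $r\leq d$, and a chord with positive definite index form is a local minimum. This gives the following corollary.

\begin{corollary}
\label{cor:diameter}
Let $M$ be a Riemannian $2$-disk with diameter $d$ and convex boundary of length $P$. Then $M$ admits two distinct unstable simple orthogonal geodesic chords whose lengths are less than $4d+P$ and $6d+2P$ respectively. Each of them either has positive Morse index or is degenerate.
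\end{corollary}

Corollary \ref{cor:diameter} is the third alternative of \cite{beach}, with ``positive index'' meaning ``not a local minimum''. This is how the term is defined in \cite[Proposition 2.1]{lnr3}, and for non-degenerate chords it agrees with the Morse index. For degenerate chords the literal Morse index cannot be used, because all four alternatives may then fail. To see this, consider the planar domain $x^4/16+y^2\leq 1$. It is strictly convex and centrally symmetric, so its orthogonal chords join antipodal critical points of $x^2+y^2$ on the boundary. These points satisfy $xy(8-x^2)=0$ and $x^2\leq4$, so the two axes are the only chords. The boundary curvature vanishes at $(0,\pm1)$. Hence the short axis, although unstable, has index form $\int (f')^2$ and Morse index zero. Each of the four alternatives requires either a third chord or two chords of positive index.

The area enters \cite{beach} through a sweepout of all of $M$. By the examples of S. Frankel and M. Katz \cite{frankel}, one cannot expect such a sweepout to be bounded in terms of $d$ and $P$ alone. Theorem \ref{theorem:main} avoids this obstacle because its chords need not come from a sweepout of all of $M$.

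We now outline the proof. A simple arc cuts $M$ into two caps, and we ask which caps shrink to a point under the curve shortening flow. A cap on the threshold between shrinking and not shrinking flows to an unstable chord, so it is enough to find short threshold caps. We look for them in sectors, which are the regions bounded by two shortest paths from one point to $\partial M$. If a sector does not shrink, we take a smallest sector inside it that does not shrink. That sector is either a limit of shrinking sectors or a union of two of them, and in both cases a short threshold cap appears. Now cut $M$ into two or three convex sectors. If one of them does not shrink, we obtain one chord from it and another from its complement. If they all shrink, we obtain a radial sweepout, and a winding number argument gives two chords.

Several of these ideas are borrowed. The decomposition into convex regions by Berger's lemma goes back to \cite{croke}. The passage from contractions to a radial sweepout follows \cite{lnr3, beach}, and regions bounded by minimizing geodesics are subdivided repeatedly in \cite{nr}. The threshold and winding number arguments are forms of the mountain pass and Lyusternik--Schnirelmann principles. The simplification comes from the smallest sector argument (Lemma \ref{lemma:main}). It replaces everything that \cite{beach} does when a sector fails to contract: the second flow on closed curves, the passage to based loops, the non-simple chords, the area estimate of \cite{lnr2} and the isotopy theorem of \cite{chambers}. We also have no need for monotone homotopies or for homology classes of the space of curves.

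To run the flow, we attach a collar to $M$, as in \cite{seifert, gluck, beach}, and double the result. This step does not use convexity, so we also recover \cite[Theorem 2]{beach}.

\begin{theorem}
\label{theorem:concave}
Let $M$ be any Riemannian $2$-disk, with $r$ and $P$ as above. Then $M$ contains a simple geodesic segment of length less than $4r+P$ that meets $\partial M$ exactly at its endpoints and is orthogonal to $\partial M$ at one or both of them.
\end{theorem}

The paper is organized as follows. Section \ref{sec:flow} records the facts we need about the flow. Section \ref{sec:sectors} sweeps out a shrinking sector (Lemma \ref{lemma:rays}) and finds a threshold cap when a sector does not shrink (Lemma \ref{lemma:main}). Section \ref{sec:tighten} turns threshold caps into chords and proves the result for disks with a product collar (Theorem \ref{theorem:product}). Section \ref{sec:collar} deduces Theorems \ref{theorem:main} and \ref{theorem:concave}.

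\section{Results}

\subsection{The Curve Shortening Flow on the Double}
\label{sec:flow}

Until Section \ref{sec:collar} we assume that $M$ has a product collar, meaning that a neighbourhood of $\partial M$ is isometric to the product of $\partial M$ with an interval. The double of $M$ is then a smooth Riemannian sphere $S$, which is flat near $\partial M$ and has a reflection fixing $\partial M$. Interiors of subsets of $M$ are taken relative to $M$, and families of curves are continuous in the $C^\infty$ topology.

The following theorem is due to M. Grayson \cite{grayson}. For parts (1) and (2) in this form see \cite[Section 2.1]{ms}, with \cite{gage, grayson_plane} for roundness. Part (3) is contained in \cite[Theorem 1.2(iv)]{dmms}.

\begin{theorem}
\label{theorem:flow}
The curve shortening flow on $S$ has the following properties.
\begin{enumerate}
\item
Each smooth embedded closed curve $c$ has a unique maximal flow $c_t$, $0\leq t<T(c)$, through embedded curves of non-increasing length. The set of pairs $(c,t)$ with $t<T(c)$ is open, and $c_t$ depends continuously on $(c,t)$.
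\item
If $T(c)<\infty$, then $c_t$ shrinks to a point, and it becomes asymptotically round if $S$ is flat near that point. If $T(c)=\infty$, then the curvature of $c_t$ tends to zero uniformly.
\item
For all $\ell,\epsilon>0$ there is $\delta>0$ with the following property. If every curve in a compact family satisfies $T(c)=\infty$ and $\ell\leq L(c_t)<\ell+\delta$ for all $t$, then at some common time all of these curves have curvature less than $\epsilon$ in absolute value.\qed
\end{enumerate}
\end{theorem}

By an \emph{arc} we mean an embedded curve in $M$ that meets $\partial M$ exactly at its two endpoints and has a smooth double. The two closed regions into which an arc divides $M$ are called \emph{caps}. For a cap $K$, we write $L(K)$ for the length of its arc and $K^c$ for the other cap. By uniqueness, the flow of a doubled arc remains symmetric. Since it also remains embedded, it remains a doubled arc. So each cap $K$ has a flow $K_t$.

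\begin{definition}
A cap $K$ collapses if $K_t$ shrinks to a point in finite time. A threshold cap is a cap that does not collapse but is a limit of caps that do. A closed set $X\subset M$ is collapsible if every cap contained in $\inter X$ collapses.
\end{definition}

We call $X\subset M$ \emph{convex} if it is one side of a simple piecewise geodesic curve with endpoints on $\partial M$, and its interior angles are at most $\pi$ at the corners and at most $\pi/2$ at the endpoints.

\begin{lemma}
\label{lemma:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $K\subset\inter K'$ and $K'$ collapses, then $K$ collapses.
\item Let $X$ be convex. A cap in $X$ stays in $X$ under the flow, and a cap in $\inter X$ stays in $\inter X$. In particular, no cap containing $M\setminus X$ collapses.
\item Every cap of sufficiently small area collapses, and collapsing is an open condition.
\item If $K$ is a threshold cap, then $K_t$ exists and is a threshold cap for all $t\geq0$.
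\end{enumerate}
\end{lemma}

\begin{proof}
By the maximum principle, disjoint curves remain disjoint under the flow. This gives (a).

For (b), the double of $X$ is a geodesic polygon with angles at most $\pi$. A flowing curve in its interior cannot first touch it along a geodesic side, by the strong maximum principle, or at a corner of angle less than $\pi$, by smoothness. So caps in $\inter X$ stay there, and the claim for $X$ follows by continuity. The last assertion follows by applying this to the complementary cap.

For (c), let $G$ be the Gaussian curvature. By the Gauss--Bonnet theorem, the area of $K_t$ has derivative $-\pi+\int_{K_t}G$, which is at most $-\pi/2$ when the area is small. A cap of small area therefore has a finite lifetime and collapses. So $K$ collapses if and only if some $K_t$ has small area, and this condition is open.

For (d), suppose $K$ had a finite lifetime. Then $K^c$ would collapse, and so would the complements of all caps near $K$. This is impossible, since a cap and its complement cannot both collapse. By continuity of the flow, each $K_t$ is again a limit of collapsing caps.
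\end{proof}

\subsection{Sectors and Radial Sweepouts}
\label{sec:sectors}

A \emph{minimizer} from $q$ is a shortest path from $q$ to $\partial M$. It is a geodesic of length at most $r$ that is orthogonal to $\partial M$. If a minimizer passes through a point after its start, then its remainder is the only minimizer from that point. Hence two distinct minimizers from $q$ meet only at $q$, and they divide $M$ into two closed regions, which we call \emph{sectors}. A sector $\Omega$ has an \emph{apex} $q$, two \emph{sides}, a \emph{base} $\Omega\cap\partial M$ and an \emph{angle} at $q$. It is convex when this angle is at most $\pi$.

The same uniqueness property shows that a minimizer from a point of $\Omega\setminus\{q\}$ cannot pass through $q$ or cross a side, so it stays in $\Omega$. Minimizers from points of the collar are unique, so all apexes lie a definite distance from $\partial M$.

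A \emph{ray} from $q$ is an embedded curve from $q$ to $\partial M$ that is geodesic near $q$, meets $\partial M$ only at its end, and has a smooth double. In a family of rays, we require the initial geodesic segments to have a uniform length. Let $\Omega$ be a region bounded by two rays that meet only at $q$, with initial unit vectors $v$ and $v'$. For small $\delta>0$, we turn $\Omega$ into a cap $\Omega^\delta$ by replacing its corner with the curve
\[
s\mapsto \exp_q\big(\delta\chi(s)v+\delta\chi(-s)v'\big),\qquad -1\leq s\leq1.
\]
Here $\chi$ is a fixed smooth convex function with $\chi(s)=0$ for $s\leq-1$ and $\chi(s)-\chi(-s)=s$. This \emph{rounding} takes place within distance $\delta$ of $q$, changes length by $O(\delta)$, and depends continuously on $\delta$ and on the rays. We have $\Omega^\delta\subset\Omega$ if the angle is at most $\pi$, and $\Omega^\delta\supset\Omega$ if it is at least $\pi$.

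\begin{lemma}
\label{lemma:rays}
Let $\Omega$ be a collapsible convex sector with apex $q$, sides $\gamma,\gamma'$ and base $\eta$. For every $\epsilon>0$ there is a family of rays $\Gamma_s$ from $q$, $0\leq s\leq1$, such that $\Gamma_0=\gamma$, $\Gamma_1=\gamma'$, $\Gamma_s\setminus\{q\}\subset\inter\Omega$ for $0<s<1$, and
\[
L(\Gamma_s)\leq 3r+L(\eta)+\epsilon.
\]
\end{lemma}

\begin{proof}
Round $\gamma\cup\gamma'$ and push it slightly into $\inter\Omega$, obtaining an arc $c_0$ with $L(c_0)\leq 2r+\epsilon/2$. Its flow $c_t$ stays in $\inter\Omega$ and shrinks to a point of $\partial M$. Stop at a time $t_1$ when $c_{t_1}$ is a tiny, nearly round semicircle.

The arcs $c_t$, $0\leq t\leq t_1$, are orthogonal to $\eta$ and lie a positive distance from $\gamma\cup\gamma'$. So we can draw a track $\tau$ from $q$ that runs inside $\Omega$ alongside $\gamma$ and then alongside $\eta$, close enough to meet each $c_t$ only in two transverse intersections, one near each endpoint of $c_t$. Let $\rho_t$ follow $\tau$ until it first meets $c_t$, and then follow $c_t$ to its far endpoint. This curve is embedded and depends continuously on $t$. We now move $\gamma$ to $\gamma'$ in four stages.
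\begin{enumerate}
\item Move $\gamma$ slightly, so that it follows $\tau$ almost to $\eta$ and then drops perpendicularly onto $\eta$. Slide the dropping point along $\tau$ until it reaches $c_{t_1}$.
\item Bend the short final segment into the tiny semicircle, obtaining $\rho_{t_1}$.
\item Pass through the curves $\rho_t$ as $t$ decreases from $t_1$ to $0$.
\item The curve $\rho_0$ runs down alongside $\gamma$, back up alongside $\gamma$, and down alongside $\gamma'$. Pull the thin finger formed by the first two parts back to $q$, and then slide the curve onto $\gamma'$.
\end{enumerate}
All of these curves are embedded. Up to an error less than $\epsilon/2$, which includes the cost of smoothing corners, their lengths are at most $L(\gamma)+L(\eta)+L(c_0)$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}
\label{lemma:main}
Let $\epsilon>0$, let $W$ be a sector, and let $B$ be an open ball centred at its apex. If $W$ is convex, we also allow $B=\emptyset$. Then at least one of the following holds.
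\begin{enumerate}
\item $W\cup B$ contains a threshold cap of length at most $4r+P/2+\epsilon$.
\item $W$ is collapsible and its angle is less than $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a cap \emph{admissible} if it lies in $W\cup B$ and has length at most $4r+P/2+\epsilon$. Suppose (1) fails, so that any admissible limit of collapsing caps collapses. Since collapsing is also an open condition, we have the following.
\begin{quote}
$(*)$ Along a path of admissible caps, either all of the caps collapse or none of them do.
\end{quote}
Fix $\delta$ so small that $\Omega^{\delta'}$ is defined and admissible for every convex sector $\Omega\subset W$ and every $\delta'\leq\delta$. Call a sector $\Omega\subset W$ \emph{good} if it is convex and $\Omega^\delta$ collapses. A good sector has angle less than $\pi$, as otherwise $\Omega^\delta=\Omega$ would be stationary. Hence being good is an open condition. If $\Omega$ is good, then every $\Omega^{\delta'}$ collapses by $(*)$, so $\Omega$ is collapsible by Lemma \ref{lemma:basic}(a). It therefore suffices to prove that $W$ is good.

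Suppose it is not. Among the sectors in $W$ that are not good, there is one of least area. Indeed, the sides of a minimizing sequence subconverge to minimizers. The two limits are distinct, since otherwise the angles and areas would tend to zero and the sectors would eventually be good by Lemma \ref{lemma:basic}(c). Call the limit sector $\Omega$, with apex $q$ and sides $\gamma,\gamma'$. There are two cases.

First suppose that a third minimizer from $q$ lies in $\Omega$. It cuts $\Omega$ into two smaller sectors $\Omega_1$ and $\Omega_2$, both of which are good. Label them so that the base of $\Omega_2$ has length at most $P/2$. Use Lemma \ref{lemma:rays} to move their common side across $\Omega_2$, keep the other side of $\Omega_1$ fixed, and round at a small scale $\delta'\leq\delta$. This gives a path of caps from $\Omega_1^{\delta'}$ to $\Omega^{\delta'}$ whose lengths are at most $r+(3r+P/2)+\epsilon$. Rounding can take these caps outside $\Omega$ only if the angle of $\Omega$ exceeds $\pi$, and then $q\in\inter W$ or $q\in B$. So the path is admissible when $\delta'$ is small, and $\Omega^{\delta'}$ collapses by $(*)$. By Lemma \ref{lemma:basic}(b), the angle of $\Omega$ is less than $\pi$. Then $\Omega^\delta$ collapses by $(*)$, so $\Omega$ is good. This is a contradiction.

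Now suppose that $\gamma$ and $\gamma'$ are the only minimizers from $q$ in $\Omega$. Let $\alpha_n$ be the part of the circle of radius $1/n$ about $q$ that lies in $\Omega$. Minimizers from points of $\alpha_n$ stay in $\Omega$, so for large $n$ each of them is close to $\gamma$ or to $\gamma'$. The points having a minimizer close to $\gamma$ and the points having one close to $\gamma'$ form two closed sets covering $\alpha_n$, and each set contains an endpoint of $\alpha_n$. By connectedness, some point of $\alpha_n$ has a minimizer of each kind. These two minimizers bound a sector $\Omega_n\subset\Omega\setminus\{q\}$, which is good by minimality, and $\Omega_n\to\Omega$. Thus $\Omega$ is convex and $\Omega^\delta$ is an admissible limit of the collapsing caps $\Omega_n^\delta$. So $\Omega$ is good, which is again a contradiction.
\end{proof}

\subsection{Pulling Tight}
\label{sec:tighten}

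We now flow threshold caps to chords.

\begin{lemma}
\label{lemma:limit}
A sequence of threshold caps whose arcs have bounded length and curvature tending uniformly to zero subconverges in $C^1$ to a collapsible cap $D$ bounded by an unstable simple orthogonal geodesic chord. In particular, the flow of any threshold cap $K$ subconverges to such a cap, and $L(D)\leq L(K)$.
\end{lemma}

\begin{proof}
A very short arc cuts off a cap of small area and so has a finite lifetime. Hence the lengths are bounded below, and the doubled arcs subconverge to a closed geodesic. This geodesic has no transverse self-intersections. It is not multiply covered, because an embedded curve winds at most once around an annulus. By symmetry, it is the double of a simple orthogonal geodesic chord $\sigma$, and the caps converge to one side $D$ of $\sigma$. A cap in $\inter D$ lies in the interior of one of the threshold caps, and therefore in the interior of a collapsing cap. So $D$ is collapsible by Lemma \ref{lemma:basic}(a).

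Suppose $\sigma$ were a local minimum of length. Its index form $Q(f)=\int_\sigma\big((f')^2-Gf^2\big)$ would then be non-negative. Let $J$ solve $J''+GJ=0$ with $J(0)=1$ and $J'(0)=0$. If $J(s_0)=0$ for some $s_0\in(0,L(\sigma)]$, then $J|_{[0,s_0]}$, extended by zero, satisfies $Q=0$ and so minimizes $Q$. This forces $J'(s_0)=0$, which is impossible. Hence $J>0$ on $\sigma$.

Move the initial point of $\sigma$ a distance $x$ along $\partial M$ into $D$, and let $\sigma_x$ be the geodesic that leaves this point orthogonally and ends when it returns to $\partial M$. Since $J>0$, for small $x>0$ the curve $\sigma_x$ is simple and lies in $\inter D$, and its far endpoint moves away from $\sigma$ as $x$ increases. As $L(\sigma_x)\geq L(\sigma)$, there is a small $x>0$ at which $\frac{d}{dx}L(\sigma_x)\geq0$. By the first variation formula, the side $X$ of $\sigma_x$ that contains $\sigma$ has angle at most $\pi/2$ at the far endpoint, so $X$ is convex. Removing a thin neighbourhood of $\sigma$ from $D$ leaves a cap in $\inter D$ that contains $M\setminus X$. This cap collapses, contradicting Lemma \ref{lemma:basic}(b).

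The last assertion follows from Lemma \ref{lemma:basic}(d) and Theorem \ref{theorem:flow}(2).
\end{proof}

Orient $\partial M$, and let $e(K)$ denote the initial point of the interval $K\cap\partial M$.

\begin{lemma}
\label{lemma:annulus}
Let $K(z)$, $z\in S^1\times[0,1]$, be a family of caps of length at most $\ell$. Suppose that the caps over $S^1\times\{0\}$ all collapse, that none of those over $S^1\times\{1\}$ do, and that $e\circ K$ has non-zero winding number along $S^1\times\{0\}$. Then $M$ admits two distinct unstable simple orthogonal geodesic chords of length at most $\ell$.
\end{lemma}

\begin{proof}
Let $O$ be the open set of those $z$ for which $K(z)$ collapses. Then $Z=\overline O\setminus O$ is compact and non-empty, and $K(z)$ is a threshold cap for $z\in Z$. By Lemma \ref{lemma:limit} there is one chord $\sigma$ of the required kind. Suppose there is no other.

For each $z\in Z$, the length of $K(z)_t$ then decreases to $L(\sigma)$. The convergence is uniform on $Z$ by Dini's theorem. By Theorem \ref{theorem:flow}(3), there are times at which the arcs of all of these caps have arbitrarily small curvature. Lemma \ref{lemma:limit} now gives a time $t$ at which $e(K(z)_t)$ is close to an endpoint of $\sigma$ for every $z\in Z$. So on some open neighbourhood $U$ of $Z$, the map $z\mapsto e(K(z)_t)$ is defined and misses a point of $\partial M$. The flow is a homotopy from $e\circ K|_U$ to this map. Hence $e\circ K$ has winding number zero along every loop in $U$.

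On the other hand, $(O\setminus U)\cup(S^1\times\{0\})$ and the complement of $O$ are disjoint closed sets. Choose a smooth function equal to $0$ on the first and to $1$ on the second. The level set of a regular value in $(0,1)$ is a union of loops in $U$, and it is homologous to $S^1\times\{0\}$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{theorem:product}
If $M$ has a product collar, then for every $\epsilon>0$ it admits two distinct unstable simple orthogonal geodesic chords of respective lengths at most $4r+P/2+\epsilon$ and $6r+P+\epsilon$.
\end{theorem}

\begin{proof}
Choose $p$ with $\dist(p,\partial M)=r$. Every non-zero vector at $p$ makes an angle of at most $\pi/2$ with some minimizer from $p$, since otherwise the first variation formula would give points farther from $\partial M$. This is Berger's lemma. It says that $0$ lies in the convex hull of the initial directions of these minimizers, and hence in the convex hull of $k$ of them, where $k=2$ or $3$. The corresponding minimizers $\gamma_1,\dots,\gamma_k$, listed counterclockwise, cut $M$ into convex sectors $\Omega_j$ with sides $\gamma_j$ and $\gamma_{j+1}$, where indices are taken modulo $k$. There are two cases.

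\medskip
\emph{Case 1: some sector, say $\Omega_1$, is not collapsible.} Lemma \ref{lemma:main}, with $B=\emptyset$, gives a threshold cap in $\Omega_1$. Its flow stays in $\Omega_1$, so Lemma \ref{lemma:limit} gives a collapsible cap $D\subset\Omega_1$ bounded by an unstable chord $\sigma$. If $\sigma$ touched a side of $\Omega_1$, it would be tangent to that side, and we would have $D=\Omega_1$. Since $\Omega_1$ is not collapsible, it follows that $D\subset\inter\Omega_1$.

Let $W$ be the sector complementary to $\Omega_1$, and let $B$ be a ball about $p$ disjoint from $D$. The angle of $W$ is at least $\pi$, so Lemma \ref{lemma:main} gives a threshold cap in $W\cup B\subset D^c$. Its flow stays in the convex set $D^c$, and we obtain a collapsible cap $D'\subset D^c$ bounded by an unstable chord $\sigma'$. If $\sigma'=\sigma$, then $D'=D^c$. As $W\subset\inter D^c$, some cap containing $W$ would then collapse. This contradicts Lemma \ref{lemma:basic}(b) with $X=\Omega_1$. So $\sigma$ and $\sigma'$ are distinct, and both have length at most $4r+P/2+\epsilon$.

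\medskip
\emph{Case 2: every $\Omega_j$ is collapsible.} Applying Lemmas \ref{lemma:main} and \ref{lemma:limit} to the sector complementary to $\Omega_1$ gives one unstable simple chord of length at most $4r+P/2+\epsilon$. It suffices to find two of length at most $6r+P+\epsilon$, since one of them will differ from the first.

Lemma \ref{lemma:rays}, with $\epsilon/4$ in place of $\epsilon$, gives a $k$-periodic family of rays $\Gamma_s$ from $p$ such that $\Gamma_j=\gamma_j$ and $\Gamma_s\setminus\{p\}\subset\inter\Omega_j$ for $j<s<j+1$. We pair off rays that do not lie in the same open sector. Fix a small $\lambda>0$, and for $u\in\mathbb R/k\mathbb Z$ put
\[
a(u)=\max\{\lambda,\dist(u,\mathbb Z)\},\qquad b(u)=\tfrac k2-a\big(u+\tfrac k2\big).
\]
Then $a(u)\leq\frac12\leq b(u)$. If $a(u)\leq w\leq b(u)$, each of the intervals $[u-w,u+w]$ and $[u+w,u-w+k]$ has positive length and contains an integer. Hence $\Gamma_{u-w}$ and $\Gamma_{u+w}$ meet only at $p$. Let $K(u,w)$ be the region running counterclockwise from the first ray to the second, rounded at a fixed small scale. The bases of the sectors have total length $P$, so $L(K(u,w))<6r+P+\epsilon$. Rescaling $w$, we regard $K$ as a family over $S^1\times[0,1]$.

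Consider the caps $K(u,a(u))$. If $a(u)=\dist(u,\mathbb Z)$, this cap lies in a single sector $\Omega_j$. Otherwise both rays are close to the same $\gamma_j$, and the cap has small area if $\lambda$ is small. In either case it is collapsible. We extend the family by pushing these caps slightly into their own interiors, so that the caps at this end of the annulus collapse.

In the same way, the complement of $K(u,b(u))$ lies in some $\Omega_j$ or has small area. So $K(u,b(u))$ does not collapse, by Lemma \ref{lemma:basic}(b) and (c). Finally, the endpoint of $\Gamma_s$ winds once around $\partial M$ during one period, so $e\circ K$ has winding number one. Lemma \ref{lemma:annulus} gives the two chords.
\end{proof}

\subsection{Attaching a Collar}
\label{sec:collar}

We now drop the assumption that $M$ has a product collar.

\begin{proof}[Proof of Theorems \ref{theorem:main} and \ref{theorem:concave}]
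Extend the metric slightly past $\partial M$. Near $\partial M$ it has the form $f(x,t)^2dx^2+dt^2$, where $t$ is the outward signed distance. For small $h>0$, choose a smooth function $\phi$ on $[0,h]$ with $0\leq\phi'\leq1$ that equals $t$ near $0$ and is constant near $h$. Let $M_h$ be $M$ together with the collar $\partial M\times[0,h]$, carrying the metric $f(x,\phi(t))^2dx^2+dt^2$. The $t$-lines are the geodesics orthogonal to $\partial M_h$, and they are also orthogonal to $\partial M$.

The disk $M_h$ has a product collar, all of its points are within $r+h$ of its boundary, and $L(\partial M_h)\to P$ as $h\to0$. So for small $h$, Theorem \ref{theorem:product} gives two distinct unstable simple orthogonal geodesic chords of $M_h$ that are shorter than $4r+P$ and $6r+2P$ respectively. Each begins with a $t$-line and so enters $M$ orthogonally. Following the first chord from there until it next meets $\partial M$ proves Theorem \ref{theorem:concave}.

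Now suppose that $\partial M$ is convex. By the strong maximum principle, a geodesic coming from the interior of $M$ cannot meet $\partial M$ tangentially. By compactness, there is then $\theta>0$ such that every unit speed geodesic that enters $M$ orthogonally and returns to $\partial M$ within length $6r+2P$ does so with $t'\geq\theta$. In the collar, the geodesic equation gives $|t''|\leq C$ with $C$ independent of $h$. If $2Ch<\theta^2$, then $t'$ remains positive until the geodesic reaches $\partial M_h$. So each of our chords crosses $M$ only once, and it leaves $M$ along its final $t$-line. Its intersection with $M$ is therefore a simple orthogonal geodesic chord of $M$.

These two chords of $M$ are distinct, because each determines its extension to $M_h$. A curve that is $C^1$-close to one of the extensions has length at least $2h$ in the collar. If it is shorter than the extension, then its part in $M$ is shorter than the chord of $M$. Hence both chords of $M$ are unstable, which proves Theorem \ref{theorem:main}.
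\end{proof}

\end{document}
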